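\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The semi-trivial threshold of BEC systems]{Ground States of Two-Component Attractive Bose--Einstein Condensates: the Sharp Semi-trivial Threshold and Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study ground states $(u_1,u_2)$ of two-component attractive Bose--Einstein condensates in $\R^2$, trapped by homogeneous potentials of arbitrary degrees $p_1,p_2>0$. One intraspecies strength $b<a^*$ is fixed, the other strength $a$ tends to the critical value $a^*$, and the interspecies strength $\beta$ ranges over the whole existence interval $(0,\beta^*)$. We determine, without any non-degeneracy assumption, the asymptotics of the threshold $\beta_c$ below which $u_2\equiv0$ and above which $u_2>0$. This settles the region left open by Guo, Li, Wei and Zeng. Under a non-degeneracy assumption, which cannot be dropped, the ground state is unique for every $\beta\ne\beta_c$. At $\beta=\beta_c$ it is unique if $p_1<2p_2+2$, while there are exactly two ground states if $p_1>2p_2+2$. For $p_1=2p_2+2$ an explicit inequality decides between these alternatives.
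\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the Gross--Pitaevskii system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u_1+V_1(x)u_1=\mu u_1+au_1^3+\beta u_2^2u_1 &\text{in }\R^2,\\
-\Delta u_2+V_2(x)u_2=\mu u_2+bu_2^3+\beta u_1^2u_2 &\text{in }\R^2.
\end{cases}
\end{equation}
It models a two-component Bose--Einstein condensate (BEC) with chemical potential $\mu$, in which all interactions are attractive: $a,b,\beta>0$. Throughout the paper the traps satisfy
\begin{equation}\label{V}
V_i\in C(\R^2),\quad V_i(x)>0\ \text{ for }x\ne0,\quad V_i(sx)=s^{p_i}V_i(x)\ \text{ for }s>0,\quad\text{where }p_i>0.
\end{equation}
A \emph{ground state} is a nonnegative minimizer of
\begin{equation}\label{e}
e(a,b,\beta):=\inf\Big\{E(u):\ u_i\in H^1(\R^2),\ \int V_iu_i^2<\infty,\ \int(u_1^2+u_2^2)=1\Big\},
\end{equation}
where integrals are over $\R^2$ and
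\[
E(u)=\sum_{i=1}^2\int\big(|\nabla u_i|^2+V_iu_i^2\big)-\int\Big(\frac a2u_1^4+\frac b2u_2^4+\beta u_1^2u_2^2\Big).
\]
By the strong maximum principle, each component of a minimizer either vanishes identically or has no zeros. We call a ground state \emph{semi-trivial} if $u_2\equiv0$, and \emph{positive} if $u_1,u_2>0$.

Let $w$ be the positive radial solution of $\Delta w-w+w^3=0$ in $H^1(\R^2)$, and set $a^*=\|w\|_2^2$. We use the following classical facts \cite{Kwong,Lions,W83,W85}. The function $w$ is unique, its derivatives of all orders are $O(\ee^{-|x|})$, and $\|\nabla w\|_2^2=\frac12\|w\|_4^4=a^*$. The Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\frac{a^*}2\|v\|_4^4\le\|\nabla v\|_2^2\|v\|_2^2
\end{equation}
holds. If $v_k\ge0$, $\|v_k\|_2^2=\|\nabla v_k\|_2^2=a^*$ and $\|v_k\|_4^4\to2a^*$, then a subsequence converges to $w$ in $H^1$ after translations. Finally, the operators $L_+=-\Delta+1-3w^2$ and $L_-=-\Delta+1-w^2$ satisfy
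\begin{equation}\label{ker}
\ker L_+=\operatorname{span}\{\partial_1w,\partial_2w\},\qquad L_+(w+x\cdot\nabla w)=-2w,\qquad L_-\ge0,\qquad\ker L_-=\R w .
\end{equation}

For $0<a,b<a^*$, ground states exist whenever
\[
0<\beta<\beta^*:=a^*+\sqrt{(a^*-a)(a^*-b)},
\]
and not when $\beta\ge\beta^*$; see \cite{BC,GLWZ1}. (Existence follows from \eqref{GN} and compact embedding, and needs no smoothness of $V_i$.) The limit $\beta\nearrow\beta^*$ with $a,b$ fixed is analyzed in \cite{GLWZ1}, following the scalar theory of \cite{GS,GLW}. Later work treats that limit for three components \cite{KWZ} and for fractional systems \cite{LZ}, as well as existence at $\beta=\beta^*$ for displaced traps \cite{YT} and existence under two separate mass constraints \cite{PZZZ}.

We are interested in the limit $a\nearrow a^*$ with $b\in(0,a^*)$ fixed. As in \cite{Grossi,GLW}, it is governed by the smooth, positive and coercive functions
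\[
H_i(y)=\int V_i(x+y)w^2(x)\,dx,\qquad i=1,2 .
\]
To our knowledge, the best result on this limit is due to Guo, Li, Wei and Zeng.

\medskip
\noindent\textbf{Theorem A} (\cite[Theorems 1.1--1.3]{GLWZ2}). \emph{Let $V_i\in C^2(\R^2)$ satisfy \eqref{V} with $p_i\ge2$, assume that $H_1$ has only one critical point $y_0$, and let $a\nearrow a^*$.}
\begin{enumerate}
\item \emph{If $\beta<a^*$ and $a^*-a=o(a^*-\beta)$, with $\beta$ tending to a positive limit, then ground states are semi-trivial.}
\item \emph{If $a^*<\beta<\beta^*$, $a^*-a=o(\beta-a^*)$, $p_1\le p_2$ and $y_0$ is non-degenerate, then both components converge to $w$ after explicit rescalings.}
\item \emph{In case \textup{(2)} the ground state is unique, provided that $H_1(y_0)\ne H_2(y_0)$ when $p_1=p_2$.}
\end{enumerate}

\medskip
That paper also removes the non-degeneracy from (2) when $(\beta-a^*)/(\beta^*-a^*)$ has a limit in $(0,1)$. It leaves open the strip $\beta-a^*=O(a^*-a)$ between (1) and (2), called Region II there. For $p_2<p_1$ it does not cover any $\beta\ge a^*$. Our purpose is to treat all $\beta\in(0,\beta^*)$ and all $p_1,p_2>0$.

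\subsection{Main results}
We fix $b\in(0,a^*)$ and write
\[
\delta=a^*-a,\qquad B=a^*-b,\qquad P=p_1+2,\qquad Q=p_2+2,
\]
\[
h_i=\min H_i,\qquad \Z_i=\{y:H_i(y)=h_i\},\qquad\eps_a=\Big(\frac{2\delta}{p_1h_1}\Big)^{1/P},\qquad\Lambda=\frac{4Bh_1}{h_2^2}.
\]
The notation $f\sim g$ means $f/g\to1$, and $f_\pm=\max\{\pm f,0\}$. For $y\in\Z_1$ the function $k_y=\frac1{a^*}w^3+\frac2{p_1h_1}V_1(\cdot+y)w$ is orthogonal to $\ker L_+$, and we set
\[
K(y)=-\int k_y\,L_+^{-1}k_y,\qquad K_0=\min_{\Z_1}K .
\]
The first result locates the transition. It assumes nothing about the critical points of $H_i$.

\begin{theorem}\label{T1}
Assume \eqref{V}. For $a$ close to $a^*$ there is $\beta_c=\beta_c(a)\in(0,\beta^*)$ such that all ground states are semi-trivial if $0<\beta<\beta_c$, and all are positive if $\beta_c<\beta<\beta^*$. As $a\nearrow a^*$, the following hold.
\begin{enumerate}
\item If $p_1<p_2$, then $\beta_c=a-\big(\frac1{p_1}+o(1)\big)\delta$.
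\item If $p_1=p_2$, then $\beta_c=a+(\theta_c+o(1))\delta$, where
\[
\theta_c=\min_{y\in\Z_1}\Big\{\frac{H_2(y)-h_1}{p_1h_1}+\sqrt{B(K(y)-K_0)}\Big\}.
\]
\item If $p_2<p_1<2p_2+2$, then $\beta_c-a^*\sim\frac12\eps_a^Q\min_{\Z_1}H_2$.
\item If $p_1=2p_2+2$, then $\beta_c-a^*\sim\sigma_c(\beta^*-a^*)$, where, with $m=\min_{\zeta>0}\zeta^{-2/Q}(1+\Lambda\zeta^2)$,
\[
\sigma_c=\inf_{\zeta>0,\,y\in\R^2}\Big\{\zeta\frac{H_2(y)}{h_2}+\Big(1+\Lambda\zeta^2\frac{H_1(y)}{h_1}-m\zeta^{2/Q}\Big)^{1/2}\Big\}\in(0,1).
\]
\item If $p_1>2p_2+2$, then
\[
\beta^*-\beta_c\sim\frac{p_2h_2}4\Big(\frac{Ph_1\sqrt B}{Qh_2}\,\frac{\eps_a^{p_1}}{\sqrt\delta}\Big)^{Q/p_2}=o(\beta^*-a^*),
\]
and at $\beta=\beta_c$ there are both semi-trivial and positive ground states.
\end{enumerate}
\end{theorem}

If $\Z_1=\{y_0\}$, as in Theorem A, then simply $\theta_c=(H_2(y_0)-H_1(y_0))/(p_1H_1(y_0))$. The next result describes the ground states on both sides of the threshold.

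\begin{theorem}\label{T2}
Assume \eqref{V}. For every ground state, with $t=\|u_2\|_2^2$, there are $\eps>0$ and $y\in\R^2$ such that the following hold as $a\nearrow a^*$, uniformly in $\beta\in(0,\beta^*)$. We have $t\to0$, $\eps\to0$, $y=O(1)$, and
\begin{equation}\label{prof}
\sqrt{a^*}\,\eps u_1(\eps(x+y))\to w(x),\qquad\sqrt{a^*/t}\;\eps u_2(\eps(x+y))\to w(x)\quad(\text{if }t>0)
\end{equation}
uniformly in $\R^2$. Moreover:
\begin{enumerate}
\item If $t=0$, then $\eps\sim\eps_a$ and $\dist(y,\Z_1)\to0$.
\item If $t>0$ and $p_1\le p_2$, then $\dist(y,\Z_1)\to0$ and
\[
\eps^P\sim\frac{2\,(B\delta-(\beta-a^*)^2)}{p_1Bh_1},\qquad t=(1+o(1))\frac{\beta-a^*}B+O(\delta).
\]
\item If $t>0$ and $p_1>2p_2+2$, then $\dist(y,\Z_2)\to0$, $\eps^Q\sim4(\beta^*-\beta)/(p_2h_2)$ and $t\sim\sqrt{\delta/B}$.
\item If $p_1<2p_2+2$, and $H_1$ has a unique minimum point which is non-degenerate, then $t=0$ for $\beta\le\beta_c$, and
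\[
t\sim\frac{\beta-\beta_c}{a^*-b}\qquad\text{uniformly in }\beta\in(\beta_c,\beta^*).
\]
\end{enumerate}
\end{theorem}

For $p_2<p_1\le2p_2+2$ the behavior of $(\eps,y)$ is given by Lemmas \ref{L31}--\ref{L33}. Part (2) gives the profiles of Theorem A(2) without uniqueness or non-degeneracy of $y_0$. Theorems \ref{T1} and \ref{T2} also show that $\|u_2\|_\infty^2=O(\delta^{p_1/P})$ when $\beta-a^*=O(\delta)$. Hence $u_2$ never blows up in that strip.

For uniqueness we make the following assumption.
\begin{itemize}
\item[(H)] $\Z_1$ is a single point, at which $\nabla^2H_1$ is positive definite. If $p_2<p_1$, the same is true of $\Z_2$ and $\nabla^2H_2$. If $p_2<p_1\le2p_2+2$, then in addition $\Z_1=\Z_2$.
\end{itemize}
It holds, for instance, for all radial traps $V_i=c_i|x|^{p_i}$ and for all harmonic traps. For $p_1\le p_2$ it is weaker than the hypothesis of Theorem A(3), and it imposes no condition on $H_2$.

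\begin{theorem}\label{T3}
Assume \eqref{V} and \textup{(H)}. There is $a_0<a^*$ such that for $a_0<a<a^*$ the ground state is unique for every $\beta\in(0,\beta^*)\setminus\{\beta_c\}$. At $\beta=\beta_c$ it is unique, and semi-trivial, if
\begin{equation}\label{crit}
p_1<2p_2+2,\qquad\text{or}\qquad p_1=2p_2+2\ \text{ and }\ 8(p_2+1)(a^*-b)h_1\ge(p_2+2)h_2^2 .
\end{equation}
If \eqref{crit} fails, there are exactly two ground states at $\beta=\beta_c$, one semi-trivial and one positive.
\end{theorem}

For example, let $V_1=|x|^p$ and $V_2=|x|^2$. If $p<6$, the ground state is unique for all $\beta$, and $u_2$ emerges continuously from zero. If $p>6$, the transition is of first order: the mass of $u_2$ jumps, and the width of the condensate drops from $\eps_a$ to $o(\eps_a)$.

Non-degeneracy can thus be removed from the description of the limit behavior. It cannot be removed from the uniqueness statement, even in the range of Theorem A(3).

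\begin{theorem}\label{T4}
Let $V_1=(x_1^2-3x_2^2)^2+x_2^4$ and $V_2=(x_1^2-4x_2^2)^2+4x_2^4$. Then the origin is the only critical point of $H_1$. If $a\nearrow a^*$, $a^*<\beta<\beta^*$ and $a^*-a=o(\beta-a^*)$, then eventually no ground state is even in $x$. In particular there are at least two ground states.
\end{theorem}

The uniqueness proof in \cite{GLWZ2} compares two ground states through local Pohozaev identities. We use instead a Lyapunov--Schmidt reduction, a method that goes back to \cite{FW} for semiclassical problems. We divide $u_2$ by the square root of its mass $t$, and we work in exponentially weighted spaces. The reduced energy is then smooth up to $t=0$, so that semi-trivial and positive states are treated together. To leading order, $a^*E$ becomes
\begin{equation}\label{trial}
\eps^{-2}\big(a^*-a(1-t)^2-2\beta t(1-t)-bt^2\big)+(1-t)\eps^{p_1}H_1(y)+t\eps^{p_2}H_2(y).
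\end{equation}
Minimizing in $t$ produces a concave term of order $\eps^{2Q-2}$. This competes with the confining term $\eps^{P-2}$, which explains the borderline $p_1=2p_2+2$. The main point is to control the remainder sharply enough to reach both $\beta_c$ and $\beta^*$. For systems without traps, thresholds between semi-trivial and positive ground states are studied in \cite{AC,Mandel}.

Section 2 carries out the reduction. Theorems \ref{T1} and \ref{T2} are proved in Section 3, and Theorems \ref{T3} and \ref{T4} in Section 4. Two second-order computations are placed in Appendix A.

\section{Reduction to a Finite-Dimensional Problem}

In this section we identify the ground states with the minimizers of a function of three variables. All limits are taken along arbitrary sequences of parameters and ground states. We omit the index and pass to subsequences freely. Since the sequences are arbitrary, the resulting statements are uniform.

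For $(a,\beta)$ near $(a^*,a^*)$ define
\begin{equation}\label{par}
D=2\beta-a-b,\qquad\tau=\frac{\beta-a}D,\qquad\kappa=\delta-D\tau^2=\frac{B\delta-(\beta-a^*)^2}D .
\end{equation}
Then $D\to B$ as $(a,\beta)\to(a^*,a^*)$, and $(a,\beta)\mapsto(\kappa,\tau)$ is a local diffeomorphism. The bracket in \eqref{trial} equals $\kappa+D(t-\tau)^2$. The expression \eqref{trial} is exactly $a^*$ times the energy of the pair $(\sqrt{1-t},\sqrt t)\,\eps^{-1}w(x/\eps-y)/\sqrt{a^*}$.

\subsection{The threshold and compactness}
For $0<c<a^*$ let
\[
e_i(c)=\inf_{\|v\|_2=1}\int\Big(|\nabla v|^2+V_iv^2-\frac c2v^4\Big).
\]
This is non-increasing in $c$, and positive by \eqref{GN}. Taking $t=0$, $\eps=\eps_a$ and $y\in\Z_1$ in \eqref{trial} gives
\begin{equation}\label{up}
a^*e(a,b,\beta)\le a^*e_1(a)\le\tfrac12Ph_1\eps_a^{p_1}\to0\qquad\text{as }a\nearrow a^*.
\end{equation}
We assume from now on that $a>b$ and $e_1(a)<e_2(b)$. Then $u_1>0$ for every ground state.

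\begin{lemma}\label{L21}
Let $\beta_c=\sup\{\beta\in(0,\beta^*):e(a,b,\beta)=e_1(a)\}$. Then $\beta_c<\beta^*$, and $\beta_c\to a^*$ as $a\nearrow a^*$. For $\beta>\beta_c$ all ground states are positive. For $\beta<\beta_c$ they are exactly the pairs $(v,0)$ with $v\ge0$ a minimizer of $e_1(a)$. These pairs are also the semi-trivial ground states at $\beta=\beta_c$.
\end{lemma}

\begin{proof}
Fix $\beta\in(b,a^*)$, and let $a>\beta$ be so close to $a^*$ that $e_1(a)\le e_2(\beta)$. Write an admissible pair as $u=(\sqrt{1-t}\,v_1,\sqrt t\,v_2)$ with $\|v_i\|_2=1$. The inequality $2v_1^2v_2^2\le v_1^4+v_2^4$ gives
\[
E(u)\ge(1-t)\,e_1\big(a(1-t)+\beta t\big)+t\,e_2\big(bt+\beta(1-t)\big)\ge(1-t)e_1(a)+te_2(\beta)\ge e_1(a).
\]
Thus $\beta_c\ge\beta$, and so $\beta_c\to a^*$. For fixed $a$ we have $\kappa\to0$ as $\beta\nearrow\beta^*$. Taking $t=\tau$ in \eqref{trial} shows that $e(a,b,\beta)\to0$, whence $\beta_c<\beta^*$.

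The function $\beta\mapsto e(a,b,\beta)$ is concave and non-increasing. It therefore equals $e_1(a)$ on $(0,\beta_c]$ and is smaller on $(\beta_c,\beta^*)$. A positive ground state at some $\beta<\beta_c$ would have energy below $e_1(a)$ at $\beta_c$, which is impossible. The lemma follows.
\end{proof}

It thus suffices to consider $(a,\beta)\to(a^*,a^*)$. Let $X_\alpha$ be the space of continuous functions with finite norm $\sup\ee^{\alpha\langle x\rangle}|f|$, where $\langle x\rangle=(1+|x|^2)^{1/2}$. Put $X=X_{1/2}$ and $w_y=w(\cdot-y)$. We write a ground state as
\begin{equation}\label{rep}
u_i(x)=\sqrt{t_i/a^*}\;\eps^{-1}f_i(x/\eps),\qquad t_1=1-t,\quad t_2=t=\|u_2\|_2^2,
\end{equation}
with the normalizations
\begin{equation}\label{con}
\int f_1^2=\int f_2^2=a^*,\qquad\int(x-y)f_1^2=0,\qquad\int|x-y|^2f_1^2=\int|x|^2w^2 .
\end{equation}
The parameters $\eps$ and $y$ are uniquely determined by the mean and the variance of $u_1^2/t_1$, which are finite by the decay estimate below. If $t=0$, all statements on $f_2$ are to be omitted.

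\begin{lemma}\label{L22}
There are constants $R,C$ such that, as $(a,\beta)\to(a^*,a^*)$ with $a<a^*$ and $\beta<\beta^*$, every ground state satisfies
\[
t\to0,\qquad\eps^{p_1}\le Ce(a,b,\beta),\qquad|y|\le R,\qquad-\eps^2\mu\to1,\qquad\|f_i-w_y\|_X\to0 .
\]
\end{lemma}

\begin{proof}
The first part follows \cite{GS,GLWZ1,GLWZ2}. With $\rho=|u|$ we have
\[
E(u)=\int\Big(|\nabla u|^2-\frac{a^*}2\rho^4\Big)+\int(V_1u_1^2+V_2u_2^2)+\frac12\int\big(\delta u_1^4-2(\beta-a^*)u_1^2u_2^2+Bu_2^4\big).
\]
All three terms are nonnegative, because of \eqref{GN}, $|\nabla\rho|\le|\nabla u|$ and $\beta<\beta^*$. By \eqref{up} they tend to zero. The second term shows that $\rho^2$ concentrates at the origin. Hence $\int\rho^4\to\infty$ and $\ell:=\|\nabla\rho\|_2^{-1}\to0$.

Set $U(x)=\sqrt{a^*}\,\ell u(\ell(x+\tilde y))$. The first term gives $\int|U|^4\to2a^*$ and $\int|\nabla U|^2\to a^*$. We can therefore choose $\tilde y$ so that $|U|\to w$ in $H^1$. The third term gives $U_2\to0$ in $L^4$. As $0\le U_2\le|U|$, also $U_2\to0$ in $L^2$. Thus $t\to0$ and $U_1\to w$ in $L^2$.

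The functions $g_i=U_i/\sqrt{t_i}$ satisfy $\|g_i\|_2^2=a^*$ and
\begin{equation}\label{geq}
-\Delta g_i+\big(\tilde\lambda+\ell^{p_i+2}V_i(x+\tilde y)\big)g_i=W_ig_i,\qquad\tilde\lambda=-\ell^2\mu .
\end{equation}
Here $W_1=(aU_1^2+\beta U_2^2)/a^*$ and $W_2=(\beta U_1^2+bU_2^2)/a^*$ converge to $w^2$ in $L^2$. Testing the system for $U$ with $U$ gives $a^*\tilde\lambda\to2a^*-a^*$, that is, $\tilde\lambda\to1$.

The local bound for subsolutions \cite[Theorem 4.1]{HL} yields $g_i(x)\le C\|g_i\|_{L^2(B_1(x))}$. So $g_i\le C$, and $|U(x)|\to0$ as $|x|\to\infty$, uniformly along the sequence. Hence $\tilde\lambda-W_i\ge9/16$ outside a fixed ball. Since $V_i\ge0$, the comparison principle gives
\begin{equation}\label{dec}
g_i(x)\le C\ee^{-3|x|/4}.
\end{equation}
In particular, half of the mass of $g_i$ lies in a fixed ball $B_{R_1}$. Comparing $u$ with its translate $u(\cdot+\ell\tilde y)$, we obtain
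\[
c\sum_it_i\ell^{p_i}(|\tilde y|-R_1)_+^{p_i}\le\sum_it_i\ell^{p_i}\int V_i(x+\tilde y)g_i^2\le\sum_it_i\ell^{p_i}\int V_ig_i^2\le C\sum_it_i\ell^{p_i}.
\]
Therefore $\tilde y$ is bounded.

By \eqref{geq}, \eqref{dec} and elliptic estimates, $g_i$ converges in $X$ to a nonnegative element of $\ker L_-$ of mass $a^*$, that is, to $w$. Computing moments gives $\eps/\ell\to1$ and $y-\tilde y\to0$. Together with \eqref{dec}, this proves the claims on $y$, $\mu$ and $f_i$. Finally, $\eps^{p_1}\le C\int V_1u_1^2\le Ce(a,b,\beta)$.
\end{proof}

\subsection{The reduced energy}
Let $Y_1=\partial_1w$, $Y_2=\partial_2w$ and $Y_3=w+x\cdot\nabla w$. Consider the system
\begin{equation}\label{aux}
\begin{aligned}
(-\Delta+\lambda_1+\eta_1V_1)f_1&=\frac1{a^*}\big((a^*-q_1)f_1^2+\beta t_2(f_2^2-f_1^2)\big)f_1+\sum_{j=1}^3n_jY_j(\cdot-y),\\
(-\Delta+\lambda_2+\eta_2V_2)f_2&=\frac1{a^*}\big((a^*-q_2)f_2^2+\beta t_1(f_1^2-f_2^2)\big)f_2,
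\end{aligned}
\end{equation}
together with \eqref{con}. The unknowns are $(f_1,f_2,\lambda_1,\lambda_2,n)\in X^2\times\R^5$. For the moment $t,\beta,q_i,\eta_i,y$ are independent parameters, with $\eta_i\ge0$, and $t$ may be negative. Define
\[
\Phi=\sum_{i=1}^2t_i\int\Big(|\nabla f_i|^2+\eta_iV_if_i^2-\frac{a^*-q_i}{2a^*}f_i^4\Big)+\frac{\beta t_1t_2}{2a^*}\int(f_1^2-f_2^2)^2 .
\]
Smoothness is always understood up to the boundary $\eta_i=0$.

\begin{lemma}\label{L23}
If $|y|\le R+1$ and $t,\beta-a^*,q,\eta$ are small, then \eqref{aux}, \eqref{con} has exactly one solution in a fixed neighborhood of $(w_y,w_y,1,1,0)$. This solution and the value of $\Phi$ on it are $C^\infty$ functions of the parameters, and
\begin{equation}\label{Phi}
\Phi=\sum_{i=1}^2t_i\big(q_i+\eta_iH_i(y)\big)+\cR_0(q_1,\eta_1,y)+t\,\cR_1(t,\beta,q,\eta,y).
\end{equation}
Here $\cR_0$ and $\cR_1$ are smooth, and they vanish together with their first derivatives when $q=\eta=0$. Furthermore:
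\begin{enumerate}
\item for $y\in\Z_1$ we have $\cR_0\big(\delta,\frac{2\delta}{p_1h_1},y\big)=K(y)\delta^2+O(\delta^3)$;
\item for $t=q_1=\eta_1=0$ and $\beta=a^*$ we have $\cR_1=-S_y(q_2,\eta_2)+O(|q_2|^3+\eta_2^3)$, where $S_y$ is a nonnegative quadratic form.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0<\alpha\le3/4$, $\lambda\ge3/4$ and $\eta\ge0$. Then
\[
(-\Delta+\lambda+\eta V_i)\ee^{-\alpha\langle x\rangle}\ge\tfrac3{16}\ee^{-\alpha\langle x\rangle}.
\]
By the maximum principle, $\mathcal G_i(\lambda,\eta)=(-\Delta+\lambda+\eta V_i)^{-1}$ is uniformly bounded on $X_\alpha$. Multiplication by $V_i$ is bounded from $X_\alpha$ to $X_{\alpha'}$ for any $\alpha'<\alpha$. We iterate the resolvent identity
\[
\mathcal G_i(\lambda',\eta')-\mathcal G_i(\lambda,\eta)=-\mathcal G_i(\lambda',\eta')\big(\lambda'-\lambda+(\eta'-\eta)V_i\big)\mathcal G_i(\lambda,\eta),
\]
giving up an arbitrarily small part of the weight each time. This shows that $\mathcal G_i$ is a $C^\infty$ function of $(\lambda,\eta)$ with values in $\mathcal L(X_{3/4},X)$. The right-hand sides $N_i$ of \eqref{aux} are smooth maps into $X_{3/4}$. So $f_i=\mathcal G_iN_i$ and \eqref{con} form a smooth system on $X^2\times\R^5$.

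For $q=\eta=0$ it is solved by $(w_y,w_y,1,1,0)$. Its linearization at $t=0$, $\beta=a^*$ is a compact perturbation of the identity. After translation by $y$, an element $(\phi_1,\phi_2,l_1,l_2,n)$ of the kernel satisfies
\[
L_+\phi_1+l_1w=\sum_jn_jY_j,\qquad L_-\phi_2+l_2w=2w^2\phi_1,
\]
\[
\int w\phi_1=\int w\phi_2=\int|x|^2w\phi_1=0,\qquad\int xw\phi_1=0 .
\]
The functions $w,Y_1,Y_2,Y_3$ are mutually orthogonal. Testing the first equation with $Y_j$ and using \eqref{ker} gives $n=0$. Hence $\phi_1=\frac12l_1Y_3+c_1Y_1+c_2Y_2$. We have $\int x_jwY_j\ne0$ for $j=1,2$, and $\int|x|^2wY_3=-\int|x|^2w^2\ne0$. So the moment conditions force $\phi_1=0$ and $l_1=0$. The second equation then gives $l_2=0$ and $\phi_2=0$.

The implicit function theorem now applies, uniformly for $|y|\le R+1$. By \eqref{aux} the solution is also smooth with values in $H^2$, so $\Phi$ is smooth. When $t=0$, the first equation and its four constraints form a closed problem, to which the same argument applies. Its unique local solution depends only on $(q_1,\eta_1,y)$, and so does $\Phi|_{t=0}$.

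For $q=\eta=0$ and any $t,\beta,y$, we have $\Phi=0$, and $(w_y,w_y)$ is a critical point of the functional under the two mass constraints. Hence $\partial_{q_i}\Phi=t_i$ and $\partial_{\eta_i}\Phi=t_iH_i(y)$ there. Let $\cR$ be the difference between $\Phi$ and the sum in \eqref{Phi}. Then $\cR_0=\cR|_{t=0}$ and $\cR_1=(\cR-\cR_0)/t$ have the stated properties. Assertions (1) and (2) are proved in Appendix A.
\end{proof}

We now specialize to
\begin{equation}\label{q}
\begin{aligned}
q_1&=a^*-a(1-t)-\beta t=\kappa-D\tau(t-\tau),&\qquad\eta_1&=\eps^P,\\
q_2&=a^*-bt-\beta(1-t)=q_1+D(t-\tau),&\eta_2&=\eps^Q,
\end{aligned}
\end{equation}
and put $\cF(t,\eps,y)=\eps^{-2}\Phi$. Let $t_0,\eps_0>0$ be small and fixed.

\begin{proposition}\label{P24}
Let $(a,\beta)$ be close to $(a^*,a^*)$, with $a<a^*$ and $\beta<\beta^*$. Then the minimum of $\cF$ over $[0,t_0]\times(0,\eps_0]\times\overline{B_{R+1}}$ equals $a^*e(a,b,\beta)$. Formula \eqref{rep} defines a bijection from the minimizers of $\cF$ onto the ground states.
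\end{proposition}

\begin{proof}
For each $(t,\eps,y)$, Lemma \ref{L23} and \eqref{rep} define an admissible pair $u$, and direct substitution gives $a^*E(u)=\cF(t,\eps,y)$. By \eqref{con}, the triple $(t,\eps,y)$ can be recovered from $u$.

Conversely, a ground state solves \eqref{aux} with $n=0$ and $\lambda_i=-\eps^2\mu$. By Lemma \ref{L22} and the uniqueness in Lemma \ref{L23}, it is one of these pairs. (If $t=0$, use the closed problem for $f_1$.) So $\min\cF=a^*e(a,b,\beta)$, and every minimizer of $\cF$ gives a minimizer of \eqref{e}. The components of the latter do not change sign. They are nonnegative because $f_i$ is close to $w_y$.
\end{proof}

Next we eliminate $t$. By \eqref{q}, $\Phi$ is a smooth function of $(t,z,y)$, where $z=(\kappa,\tau,\eta_1,\eta_2)$ is regarded as a free small parameter. We write $[g]$ for any smooth function of $(z,y)$ that equals $g(y)$ at $z=0$.

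\begin{lemma}\label{L25}
For small $t_0$ and $z$, the function $t\mapsto\Phi$ is strictly convex on $[-t_0,t_0]$. Its minimum point $T$ and its minimum $\Psi$ are smooth in $(z,y)$, and
\begin{gather}
T=\tau+\kappa[0]+\eta_1\Big[\frac{H_1}{2B}\Big]-\eta_2\Big[\frac{H_2}{2B}\Big],\qquad\Phi|_{t=0}-\Psi=[B]T^2,\label{T}\\
\Psi=\kappa+(1-\tau)\eta_1H_1+\tau\eta_2H_2+\mathcal S,\label{Psi0}
\end{gather}
where $\mathcal S$ is a quadratic form in $(\kappa,\eta_1,\eta_2)$ with coefficients smooth in $(z,y)$. Moreover,
\begin{equation}\label{Psi}
\Psi=\kappa[1]+\eta_1[H_1]+\tau\eta_2H_2-\eta_2^2\Big[\frac{H_2^2}{4B}\Big].
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Phi} and \eqref{q},
\[
\Phi=\kappa+D(t-\tau)^2+(1-t)\eta_1H_1+t\eta_2H_2+\cR_0+t\cR_1 .
\]
The quadratic Taylor polynomial of $\cR_0+t\cR_1$ at $(t,z)=0$ involves only $\kappa$ and $\eta_1$. Hence $\partial_t^2\Phi=2B$ at that point, and
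\[
\partial_t\Phi=2B(t-\tau)+\eta_2H_2-\eta_1H_1+O(t^2+|z|^2).
\]
This gives the convexity, the smoothness of $T$ and $\Psi$, and the linear part of $T$ at $z=0$.

If $\kappa=\eta_1=\eta_2=0$ and $t=\tau$, then $q=0$, so $\cR_0+t\cR_1$ vanishes with its first derivatives. Therefore, on the set $\kappa=\eta_1=\eta_2=0$,
\[
T=\tau,\qquad\Psi=0,\qquad\partial_\kappa\Psi=1,\qquad\partial_{\eta_1}\Psi=(1-\tau)H_1,\qquad\partial_{\eta_2}\Psi=\tau H_2 .
\]
Taylor's formula in $(\kappa,\eta_1,\eta_2)$ gives \eqref{Psi0} and the formula for $T$. Taylor's formula in $t$ about $T$ gives the second identity in \eqref{T}. Finally, for $\kappa=\tau=\eta_1=0$ we have $\Phi=Bt^2+t\eta_2H_2+O(|t|^3+\eta_2^3)$, so $\Psi=-\eta_2^2H_2^2/(4B)+O(\eta_2^3)$. This identifies the coefficient of $\eta_2^2$ in $\mathcal S$, and \eqref{Psi} follows.
\end{proof}

With $\eta_1=\eps^P$ and $\eta_2=\eps^Q$, define
\begin{equation}\label{F}
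\begin{gathered}
F_0=\cF|_{t=0}=\eps^{-2}\big(\delta+\eta_1H_1+\cR_0(\delta,\eta_1,y)\big),\qquad F_1=\eps^{-2}\Psi,\\
F=\min_{0\le t\le t_0}\cF=F_0-\eps^{-2}[B]T_+^2=F_1+\eps^{-2}[B]T_-^2 .
\end{gathered}
\end{equation}
\emph{The ground states correspond bijectively to the minimizers $(\eps,y)$ of $F$, and $t=T_+$.} The function $F_0$ does not depend on $\beta$. By Lemma \ref{L21}, $\min F_0=a^*e_1(a)$, and the minimizers of $F_0$ correspond to the semi-trivial ground states for $\beta\le\beta_c$.

By Lemma \ref{L22} and \eqref{up}, all these minimizers are interior points of
\[
\Omega=\{0<\eps\le C_0\eps_a,\ |y|\le R+1\}
\]
for a large constant $C_0$, and we restrict our functions to $\Omega$. We may enlarge $C_0$ and $R$ whenever a test point requires it. On $\Omega$ we have $\eta_1\le C\delta$, and $[g]-g\to0$ uniformly, together with all its derivatives in $\log\eps$ and $y$.

\section{Limit Behavior of Nonnegative Minimizers}

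In this section we identify the limits of $F$ and prove Theorems \ref{T1} and \ref{T2}. We first note that
\begin{equation}\label{range}
-C\delta\le\tau\le C\sqrt\delta\quad\text{and}\quad0<\kappa\le\delta\qquad\text{for }\beta_c\le\beta<\beta^* .
\end{equation}
Indeed, for $\beta>\beta_c$ we have $T>0$ at a ground state, so \eqref{T} gives $\tau+C\tau^2\ge-C\delta$. Hence $\tau\ge-C\delta$, and by continuity this holds also at $\beta_c$. Then $-C\delta\le\beta-a^*<\sqrt{B\delta}$, and \eqref{par} gives the other bounds.

For $\omega\in[0,1]$ and $r>0$ let
\[
G_\omega(r,y)=r^{-2}+\frac{2(1-\omega)}{p_1h_1}r^{p_1}H_1(y)+\frac{2\omega}{p_2h_2}r^{p_2}H_2(y).
\]
These functions tend to infinity at the boundary of $(0,\infty)\times\R^2$, uniformly in $\omega$. The minimum sets of $G_0$ and $G_1$ are $\{1\}\times\Z_1$ and $\{1\}\times\Z_2$. With $r=\eps/\eps_a$, \eqref{F} gives
\begin{equation}\label{F0}
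\eps_a^2F_0=\delta G_0(r,y)+r^{-2}\cR_0\Big(\delta,\frac{2\delta r^P}{p_1h_1},y\Big).
\end{equation}
Thus $\eps_a^2F_0/\delta=(1+o(1))G_0$ uniformly on $\Omega$, and the convergence also holds in $C^\infty_{loc}$. Consequently, the minimizers of $F_0$ satisfy
\begin{equation}\label{scal}
\eps\sim\eps_a,\qquad\dist(y,\Z_1)\to0,\qquad\min F_0\sim\tfrac12Ph_1\eps_a^{p_1}.
\end{equation}

For $\beta_c\le\beta<\beta^*$ define $\hat\eps\in(0,\eps_a]$ and $\omega\in[0,1)$ by
\[
p_1h_1\hat\eps^P+p_2h_2\tau_+\hat\eps^Q=2\kappa,\qquad\omega=\frac{p_2h_2\tau_+\hat\eps^Q}{2\kappa}.
\]
Then
\begin{equation}\label{Gom}
\eps^{-2}\big(\kappa+\eta_1H_1+\tau_+\eta_2H_2\big)=\kappa\hat\eps^{-2}G_\omega(\eps/\hat\eps,y).
\end{equation}

\begin{lemma}\label{L31}
Let $P<2Q$ and $\beta_c\le\beta<\beta^*$. Then, in the variables $(r,y)=(\eps/\hat\eps,y)$,
\[
\hat\eps^2F/\kappa=(1+o(1))G_\omega\ \text{ uniformly on }\Omega,\qquad\hat\eps^2F/\kappa-G_\omega\to0\ \text{ in }W^{2,\infty}_{loc}.
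\]
If $p_1\le p_2$, then $\omega\to0$.
\end{lemma}

\begin{proof}
On $\Omega$ we have $\eta_2^2=o(\eta_1)$. If $\tau<0$, then $\kappa\sim\delta$ by \eqref{range}, so $\tau_-\le C\kappa$ in all cases. By \eqref{T}, $T_-$ and the derivatives of $T$ in $(\log\eps,y)$ are $O(\kappa+\eta_1+\eta_2)$. Hence $[B]T_-^2$ and its derivatives of order at most two are $o(\kappa+\eta_1)$. By \eqref{Psi}, the same is true of $\Psi-(\kappa+\eta_1H_1+\tau_+\eta_2H_2)$. The first assertion follows from \eqref{F} and \eqref{Gom}. The second follows from $\omega/(1-\omega)=C\tau_+\hat\eps^{\,Q-P}$.
\end{proof}

\begin{lemma}\label{L32}
Let $\beta_c\le\beta<\beta^*$. Suppose that $P>2Q$ and the ground state is positive, or that $P=2Q$ and $\kappa=o(\delta)$. Then $\dist(y,\Z_2)\to0$ and
\[
t\sim\tau\sim\sqrt{\delta/B},\qquad\eps^Q\sim\hat\eps^Q\sim\frac{4(\beta^*-\beta)}{p_2h_2},\qquad a^*e(a,b,\beta)\sim\tfrac12Qh_2\tau\eps^{p_2}.
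\]
Moreover, $\hat\eps^2F/\kappa\to G_1$ in $C^2_{loc}$ in the variables $(\eps/\hat\eps,y)$.
\end{lemma}

\begin{proof}
We start with an observation. Suppose that $\tau\sim\sqrt{\delta/B}$, so that $\kappa=o(\delta)$. At points of $\Omega$ where $\eta_2=o(\tau)$, we have $T>0$ and $\eta_1\le\eta_2^2=o(\tau\eta_2)$. There
\begin{equation}\label{coll}
F=F_1=\eps^{-2}\big(\kappa(1+o(1))+\tau\eta_2(H_2+o(1))\big),
\end{equation}
and the derivatives of the $o(1)$ terms in $(\log\eps,y)$ also tend to zero. Since $\hat\eps^Q\le C\kappa/\tau=o(\tau)$, this applies whenever $\eps/\hat\eps$ is bounded. In particular $\omega\to1$ and $\hat\eps^2F/\kappa\to G_1$ in $C^2_{loc}$.

Next we show that the ground state has $\eps=o(\eps_a)$. If $P>2Q$, then $T>0$ and \eqref{T} give $\eta_2\le C\sqrt\delta$, so $\eps\le C\delta^{1/(2Q)}=o(\eps_a)$. If $P=2Q$ and $\kappa=o(\delta)$, then $\tau\sim\sqrt{\delta/B}$ and $\hat\eps=o(\eps_a)$. Using \eqref{coll} at $\hat\eps$, we get
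\[
e(a,b,\beta)\le C\tau\hat\eps^{p_2}=o(\eps_a^{Q+p_2})=o(\eps_a^{p_1}).
\]
Lemma \ref{L22} then gives $\eps=o(\eps_a)$.

At the ground state we therefore have $\eps^2F\le C\delta(\eps/\eps_a)^2=o(\delta)$, while $\eps^2F_0\sim\delta$. By \eqref{F}, $t=T\sim\sqrt{\delta/B}$. On the other hand, $T=\tau+o(\delta)-\eta_2[H_2/2B]$ and $D\tau^2\le\delta$. This forces $\tau\sim\sqrt{\delta/B}$ and $\eta_2=o(\tau)$. So \eqref{coll} holds at the ground state. Comparing with the points $\{\hat\eps\}\times\Z_2$, we see that $(\eps/\hat\eps,y)$ approaches the minimum set of $G_1$. It remains to note that $\hat\eps^Q\sim2\kappa/(p_2h_2\tau)$, that $\min G_1=Q/p_2$, and that
\[
\kappa=(\beta^*-\beta)(\beta^*+\beta-2a^*)/D\sim2\tau(\beta^*-\beta).\qedhere
\]
\end{proof}

When $P=2Q$ we also use the variable $\zeta=h_2\eps^Q/(2\sqrt{B\delta})$, which is bounded on $\Omega$, and the function
\[
\Gamma_\sigma(\zeta,y)=\zeta^{-2/Q}\Big(1+\Lambda\zeta^2\frac{H_1(y)}{h_1}-\Big(\sigma-\zeta\frac{H_2(y)}{h_2}\Big)_+^2\Big).
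\]
Let $\widetilde\Gamma_\sigma$ be the same expression without the positive part, and let $c_a=\delta^{-1}(2\sqrt{B\delta}/h_2)^{2/Q}$.

\begin{lemma}\label{L33}
Let $P=2Q$ and $(\beta-a^*)/\sqrt{B\delta}\to\sigma\in[0,1)$. Then, uniformly on $\Omega$,
\[
T\sqrt{B/\delta}\to\sigma-\zeta H_2/h_2,\qquad c_aF=(1+o(1))\Gamma_\sigma,\qquad c_aF_0=(1+o(1))\Gamma_0,
\]
and $c_aF_1\to\widetilde\Gamma_\sigma$ in $C^\infty_{loc}$. In particular, minimizers of $F$ accumulate only at minimizers of $\Gamma_\sigma$.
\end{lemma}

\begin{proof}
We have $\tau\sqrt{B/\delta}\to\sigma$ and $\eta_1H_1/\delta=\Lambda\zeta^2H_1/h_1$. Insert these in \eqref{T} and \eqref{F}, and note that the bracket in $\Gamma_\sigma$ is at least $1-\sigma^2>0$.
\end{proof}

We also need the following fact.
\begin{equation}\label{lim}
\text{For fixed $a$, minimizers of $F$ accumulate, as $\beta\searrow\beta_c$, at a minimizer of $F$ for $\beta=\beta_c$.}
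\end{equation}
Indeed, $\kappa>0$ at $\beta_c$, and $F\ge F_1\ge\kappa/(2\eps^2)$ for small $\eps$. So these minimizers stay in a compact subset of $\Omega$.

\begin{proof}[\bf Proof of Theorem \ref{T1}]
The first assertion is contained in Lemma \ref{L21}.

\emph{Cases} (1)--(3). Put $\nu=\delta$ and $\chi=1$ if $p_1\le p_2$. Put $\nu=\eps_a^Q$ and $\chi=0$ if $p_2<p_1$. Then $\nu^2=o(\delta)$ and $\delta/\nu\to\chi$. Define
\[
\vartheta(y)=\lim\frac{\eps_a^QH_2(y)-\eps_a^Ph_1}{2\nu}.
\]
This equals $-1/p_1$, $(H_2(y)-h_1)/(p_1h_1)$ and $H_2(y)/2$ in the three respective cases.

Fix $\theta\in\R$ and take $\beta=a+\theta\nu$. Then $T=O(\nu)$ on $\Omega$, so $F=(1+o(1))F_0$. Hence minimizers of $F$ satisfy $r=\eps/\eps_a\to1$ and $\dist(y,\Z_1)\to0$. By \eqref{F0}, \eqref{scal} and Lemma \ref{L23}(1),
\[
\eps_a^2\min F_0=\delta\min G_0+(K_0+o(1))\delta^2 .
\]
Now let $(r,y)\to(1,y_*)$ with $y_*\in\Z_1$. By \eqref{T}, $BT/\nu\to\theta-\vartheta(y_*)$. Therefore
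\begin{equation}\label{diff}
\eps_a^2(F-\min F_0)=\delta\big(G_0(r,y)-\min G_0\big)+\nu^2\Big(\chi(K(y_*)-K_0)-\frac{(\theta-\vartheta(y_*))_+^2}B+o(1)\Big).
\end{equation}
Let $\bar\theta=\min_{\Z_1}\{\vartheta+\chi\sqrt{B(K-K_0)}\}$. If $\theta>\bar\theta$, the right-hand side of \eqref{diff} is negative at $(1,y_*)$, where $y_*$ attains $\bar\theta$. So $\beta>\beta_c$. Conversely, suppose that $\beta>\beta_c$ along a sequence. At a ground state, $T>0$ and the left-hand side of \eqref{diff} is negative. Passing to the limit gives $\theta\ge\bar\theta$. Thus $(\beta_c-a)/\nu\to\bar\theta$, which is (1)--(3).

\emph{Case} (4). The expression defining $\sigma_c$ is at least $\zeta$, and its infimum over $y$ tends to $1$ as $\zeta\to0$. For fixed $y$ it is below $1$ when $\zeta$ is small, because $2/Q<1$. Hence $0<\sigma_c<1$. Note that $m=\min\Gamma_0$, and take $\beta=a^*+\sigma\sqrt{B\delta}$ with $\sigma\in[0,1)$ fixed. If $\sigma>\sigma_c$, then $\min\Gamma_\sigma<m$, so $\beta>\beta_c$ by Lemma \ref{L33}. Conversely, suppose that $\beta>\beta_c$ along a sequence. The ground states then accumulate at a point where $\sigma\ge\zeta H_2/h_2$ and $\Gamma_\sigma\le m$. This means that $\sigma\ge\sigma_c$.

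\emph{Case} (5). By Lemma \ref{L32}, for $a$ close to $a^*$ every positive ground state has $T\ge\frac12\sqrt{\delta/B}$. By \eqref{lim}, there is then a positive ground state at $\beta_c$. Its energy is $e_1(a)$, so Lemma \ref{L32} and \eqref{scal} give
\[
Qh_2\sqrt{\delta/B}\;\eps^{p_2}\sim Ph_1\eps_a^{p_1},\qquad\beta^*-\beta_c\sim\tfrac14p_2h_2\eps^Q=o(\sqrt\delta).
\]
Eliminating $\eps$ completes the proof.
\end{proof}

Suppose that $\Z_1$ is a single non-degenerate minimum point. By \eqref{F0}, $F_0$ is then strictly convex in a fixed neighborhood of $\{1\}\times\Z_1$ in the variables $(r,y)$. So it has a unique minimizer $(\eps^0,y^0)$, which does not depend on $\beta$. Let $T^0(\beta)$ be the value of $T$ at this point. From \eqref{par}, \eqref{T} and \eqref{F} we obtain
\begin{equation}\label{T0}
\frac{dT^0}{d\beta}=\frac1B+o(1),\qquad\text{and}\qquad T^0(\beta)>0\ \Longrightarrow\ \beta>\beta_c .
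\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
By Lemma \ref{L21} we may assume that $\beta\ge\beta_c$. Lemma \ref{L22} gives \eqref{prof}. Parts (1) and (3) are \eqref{scal} and Lemma \ref{L32}. Part (2) follows from Lemma \ref{L31} with $\omega\to0$, together with $t=T=\tau+O(\delta)$.

For (4), let $d=|\eps-\eps^0|/\eps_a+|y-y^0|$. We have
\[
\eps^2(F_0-\min F_0)\ge c\,\delta d^2\qquad\text{on }\Omega .
\]
This follows from the non-degeneracy near $(\eps^0,y^0)$, and from the uniform convergence in \eqref{F0} elsewhere. At a positive ground state $F\le\min F_0$, so \eqref{F} gives $d\le Ct/\sqrt\delta$. By \eqref{T}, the Lipschitz constant of $T$ on $\Omega$ in the variables $(\eps/\eps_a,y)$ is $O(\delta+\eps_a^Q)$. This is $o(\sqrt\delta)$ because $P<2Q$. Hence $|t-T^0|=o(t)$.

In particular, a positive ground state exists only if $T^0>0$. In view of \eqref{T0}, it follows that $T^0(\beta_c)=0$ and that there is no positive ground state at $\beta_c$. For $\beta>\beta_c$ we conclude that $t\sim T^0(\beta)\sim(\beta-\beta_c)/B$.
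\end{proof}

\section{Uniqueness of Nonnegative Minimizers}

We shall use the following elementary fact. If functions converge in $W^{2,\infty}$ near a non-degenerate minimum point of a smooth limit, they are eventually strictly convex in a fixed ball around that point. They then have at most one minimizer in this ball.

\subsection{Proof of Theorem \ref{T3}}
Since $F_0$ has a unique minimizer, there is exactly one semi-trivial ground state for each $\beta\le\beta_c$. By Lemma \ref{L21}, it remains to count the positive ground states for $\beta_c\le\beta<\beta^*$.

\medskip
\noindent\emph{Case 1: $P<2Q$.} Along a subsequence $\omega\to\bar\omega$, and $\bar\omega=0$ if $p_1\le p_2$. By (H), $G_{\bar\omega}$ has the unique minimum point $(1,y_0)$, where $\Z_1=\{y_0\}$. Its Hessian there is block diagonal and positive definite. By Lemma \ref{L31}, $F$ has only one minimizer. At $\beta=\beta_c$ this must be the semi-trivial one.

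\medskip
\noindent\emph{Case 2: $P>2Q$.} By (H), $G_1$ has a unique minimum point, which is non-degenerate. By Lemma \ref{L32} there is at most one positive ground state. By Theorem \ref{T1}(5) there is one at $\beta=\beta_c$.

\medskip
\noindent\emph{Case 3: $P=2Q$.} Let $\Z_1=\Z_2=\{y_0\}$ and $\Lambda_c=Q/(2Q-2)$. The inequality in \eqref{crit} says that $\Lambda\ge\Lambda_c$. Along a subsequence, $(\beta-a^*)/\sqrt{B\delta}\to\sigma\in[0,1]$. If $\sigma=1$, then $\kappa=o(\delta)$, and uniqueness follows from Lemma \ref{L32} as in Case 2.

Assume now that $\sigma<1$. The function $\Gamma_\sigma$ is increasing in $H_1$ and non-decreasing in $H_2$, so all its minimizers have $y=y_0$. By Lemma \ref{L33}, positive ground states are local minimizers of $F_1$ which accumulate only in $(0,\sigma]\times\{y_0\}$, in the variables $(\zeta,y)$. A computation gives
\begin{equation}\label{N}
\begin{aligned}
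N(\zeta)&:=\tfrac Q2\zeta^{1+2/Q}\partial_\zeta\widetilde\Gamma_\sigma(\zeta,y_0)=\sigma^2-1+(Q-2)\sigma\zeta+(Q-1)(\Lambda-1)\zeta^2,\\
N'(\sigma)&=2(Q-1)(\Lambda-\Lambda_c)\sigma .
\end{aligned}
\end{equation}

\smallskip
\noindent\emph{Step 1. The function $F_1$ cannot have two distinct local minimizers that both converge to points of $(0,\sigma]\times\{y_0\}$.}

Suppose that it does. For $0<\zeta\le\sigma$ we have $\nabla_y\widetilde\Gamma_\sigma(\zeta,y_0)=0$, and
\[
\zeta^{2/Q}\nabla_y^2\widetilde\Gamma_\sigma(\zeta,y_0)=\Lambda\zeta^2\frac{\nabla^2H_1(y_0)}{h_1}+2\zeta(\sigma-\zeta)\frac{\nabla^2H_2(y_0)}{h_2}>0 .
\]
So there is a compact interval $I$, containing the two limiting values of $\zeta$ in its interior, on which $\nabla_yF_1=0$ has exactly one solution $y(\zeta)$ near $y_0$. Moreover $y(\cdot)\to y_0$ in $C^3(I)$. Put $\varphi(\zeta)=c_aF_1(\zeta,y(\zeta))$. Then $N_a:=\frac Q2\zeta^{1+2/Q}\varphi'$ converges to $N$ in $C^2(I)$.

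The function $\varphi$ has two distinct local minimizers, and hence a third critical point between them. By Rolle's theorem, each of $N_a$, $N_a'$, $N_a''$ has a zero in $I$. The same is then true of $N$, $N'$, $N''$. As $N$ is a polynomial of degree at most two, $N\equiv0$. This contradicts $N(0)=\sigma^2-1<0$.

In particular, there is at most one positive ground state. It remains to decide whether there is one at $\beta=\beta_c$, where $\sigma=\sigma_c\in(0,1)$.

\smallskip
\noindent\emph{Step 2. If $\Lambda<\Lambda_c$, there is a positive ground state at $\beta_c$.}

By \eqref{lim}, $F$ has a minimizer with $T\ge0$ at $\beta=\beta_c$. Suppose that $T=0$ there along a sequence. By Lemma \ref{L33}, the point $(\zeta,y)=(\sigma,y_0)$ then minimizes $\Gamma_\sigma$. Since $\Gamma_\sigma(\cdot,y_0)$ is $C^1$ and agrees with $\widetilde\Gamma_\sigma(\cdot,y_0)$ on $(0,\sigma]$, we get $N(\sigma)=0$. But $N'(\sigma)<0$ by \eqref{N}. So $\Gamma_\sigma(\cdot,y_0)$ is strictly increasing just to the left of $\sigma$, a contradiction.

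\smallskip
\noindent\emph{Step 3. If $\Lambda\ge\Lambda_c$, there is no positive ground state at $\beta_c$.}

The point $(\eps^0,y^0)$ converges to the minimizer $(\zeta_0,y_0)$ of $\Gamma_0$, where $\zeta_0=((Q-1)\Lambda)^{-1/2}$. We have $\zeta_0\le(2/Q)^{1/2}<1$. By Lemma \ref{L33} and \eqref{T0}, there is $\beta_0<\beta^*$ such that
\[
T^0(\beta_0)=0,\qquad(\beta_0-a^*)/\sqrt{B\delta}\to\zeta_0,\qquad\beta_c\le\beta_0 .
\]
For $\beta=\beta_0$, the point $(0,\eps^0,y^0)$ is a critical point of $\cF$ in all its variables. We prove in Appendix A that
\begin{equation}\label{Hess}
\text{the Hessian of $\cF$ at $(0,\eps^0,y^0)$ is positive definite.}
\end{equation}
Hence $(\eps^0,y^0)$ is a local minimizer of $F_1$, at which $T=0$. A positive ground state at $\beta_0$ would be a second local minimizer, contradicting Step 1. So there is none. Therefore $\beta_0\le\beta_c$, that is, $\beta_0=\beta_c$. This completes the proof of Theorem \ref{T3}. \qed

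\begin{remark}
If $V_1,V_2$ are convex and $p_1\ne2p_2+2$, then Theorem \ref{T3} holds without assuming (H). Indeed, each directional second derivative of $V_i$ is a nonzero nonnegative measure, so $\nabla^2H_i>0$ everywhere. Also $r^{p_i}H_i(y)=\int V_i(rx+ry)w^2\,dx$ is convex in $(r,ry)$. Thus every $G_\omega$ has a positive definite Hessian in these variables, and Cases 1 and 2 use nothing else. We make no claim of uniqueness when $p_1=2p_2+2$ and $\Z_1\ne\Z_2$.
\end{remark}

\subsection{Proof of Theorem \ref{T4}}
Both potentials satisfy \eqref{V} with $p_i=4$. Let $M=\int|x|^2w^2$. Since $w$ is radial and $V_i$ is a quartic polynomial,
\[
H_i(y)=H_i(0)+\tfrac14M\Delta V_i(y)+a^*V_i(y),\qquad\Delta V_1=108y_2^2,\qquad\Delta V_2=-4y_1^2+224y_2^2 .
\]
Hence $y\cdot\nabla H_1(y)>0$ for $y\ne0$, so the origin is the only critical point of $H_1$. Moreover, $\partial_{y_1}^2H_1(0)=0$ and $\partial_{y_1}^2H_2(0)=-2M$.

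By assumption $\tau>0$ and $\delta=o(\tau)$, so ground states are positive by Theorem \ref{T1}(2). Each of them is a local minimizer of $F_1$, and $\eta_1=\eta_2\sim\kappa/(2h_1)$ by Theorem \ref{T2}(2). If a ground state had $y=0$, then \eqref{Psi0} would give there
\[
\partial_{y_1}^2\Psi=-2M\tau\eta_1+O(\kappa^2)<0,
\]
because $\kappa\le\delta=o(\tau)$. This is impossible at a local minimizer. So $y\ne0$, that is, $\int xu_1^2\ne0$. Thus $u$ is not even, and $u(-x)$ is a second ground state. \qed

\appendix
\section{The proofs of Lemma \ref{L23}(1)--(2) and \eqref{Hess}}

\begin{proof}[\bf Proof of Lemma \ref{L23}(1)--(2)]
We translate by $y$ and write $\langle\cdot,\cdot\rangle$ for the $L^2$ product.

(1) Let $y\in\Z_1$. Since $\nabla H_1(y)=0$, we have $\langle k_y,Y_1\rangle=\langle k_y,Y_2\rangle=0$. Also $\langle w^3,Y_3\rangle=a^*$, and
\[
\langle V_1(\cdot+y)w,Y_3\rangle=\frac12\frac d{ds}\Big|_{s=1}s^{-p_1}H_1(sy)=-\frac{p_1h_1}2 .
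\]
So $\langle k_y,Y_3\rangle=0$ as well. Take $t=0$, $q_1=\delta$ and $\eta_1=2\delta/(p_1h_1)$, and write $f_1=w+\delta\phi+O(\delta^2)$. Then $\phi\perp w$ and $L_+\phi+k_y\in\operatorname{span}\{w,Y_1,Y_2,Y_3\}$. Testing with $Y_j$ shows that $L_+\phi+k_y\in\R w$. By \eqref{ker}, $\phi+L_+^{-1}k_y\in\operatorname{span}\{Y_1,Y_2,Y_3\}$. Using the mass constraint, we find that the coefficient of $\delta^2$ in $\Phi$ is
\[
\langle L_+\phi,\phi\rangle+2\langle k_y,\phi\rangle=\langle k_y,\phi\rangle=K(y).
\]

(2) Let $q_1=\eta_1=0$ and $\beta=a^*$. At $t=0$ we have $f_1=w$. This is a critical point of $\int(|\nabla f|^2-\frac12f^4)$ under the mass constraint, with critical value zero. So the term $i=1$ in $\Phi$ is $O(t^2)$. Differentiating at $t=0$, and using $\int f_2^2=\frac12\int w^4$, we get
\[
q_2+\eta_2H_2(y)+\cR_1=\partial_t\Phi=\langle L_-f_2,f_2\rangle+\frac{q_2}{2a^*}\int f_2^4+\eta_2\int V_2(x+y)f_2^2 .
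\]
Let $\phi$ be the part of $f_2-w$ that is linear in $(q_2,\eta_2)$, and let $k=q_2w^3/a^*+\eta_2V_2(\cdot+y)w$. By \eqref{aux} and \eqref{con}, $L_-\phi+k\in\R w$ and $\phi\perp w$. The quadratic part of $\cR_1$ is therefore
\[
\langle L_-\phi,\phi\rangle+2\langle k,\phi\rangle=-\langle L_-\phi,\phi\rangle\le0 .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of \eqref{Hess}]
Put $\gamma=\beta_0-a^*$, and use $\eta=\eps^Q$ as a variable in place of $\eps$. Then $\eta_2=\eta$, $\eta_1=\eta^2$ and $\cF=\eta^{-2/Q}\Phi$. By \eqref{q},
\[
q_1=\delta-(\gamma+\delta)t,\qquad q_2=(B+\gamma)t-\gamma .
\]
Hence Lemma \ref{L23} gives
\[
\Phi=\delta+\eta^2H_1+(B+2\gamma)t^2+t\big(\eta H_2-2\gamma-2\delta-\eta^2H_1-S_y(Bt-\gamma,\eta)\big)+O_4 .
\]
Here $O_4$ is a smooth function of $(t,\eta,\gamma,\sqrt\delta,y)$ that vanishes to fourth order in the first four variables.

At the critical point, $t=0$, $y\to y_0$, and both $\eta$ and $\gamma$ are comparable to $\sqrt\delta$. The equation $\nabla_y\Phi=0$ gives $y-y_0=O(\delta)$. The equation $\partial_t\Phi=0$ gives $\gamma=\frac12h_2\eta+O(\delta)$. The equation $\partial_\eta\cF=0$ reads $\Phi=\frac Q2\eta\,\partial_\eta\Phi$.

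Let $S$ be the symmetric bilinear form of $S_{y_0}$. Put $v=(-h_2/2,1)$, $s_1=S(v,(1,0))$ and $s_2=S(v,(0,1))$. Then $s_2-\frac12h_2s_1=S(v,v)\ge0$. The matrix $A=\eta^{2/Q}\nabla^2\cF$ has entries
\begin{gather*}
A_{tt}=2B+2\eta h_2-4B\eta s_1+O(\delta),\qquad A_{t\eta}=h_2-2\eta h_1-2\eta s_2+O(\delta),\\
A_{\eta\eta}=\partial_\eta^2\Phi+\Big(1-\frac2Q\Big)\frac{\partial_\eta\Phi}\eta=\frac{2h_1}{\Lambda_c}+O(\delta),\\
A_{yy}=\eta^2\big(\nabla^2H_1(y_0)+O(\delta)\big),\qquad A_{ty}=O(\delta),\qquad A_{\eta y}=O(\delta^{3/2}).
\end{gather*}
Thus $A_{yy}\ge c\delta$, and its Schur complement differs from the $(t,\eta)$ block by $O(\delta)$. We have $A_{tt}\to2B$. Since $h_2^2/(2B)=2h_1/\Lambda$, we also have
\[
A_{\eta\eta}-\frac{A_{t\eta}^2}{A_{tt}}=2h_1\Big(\frac1{\Lambda_c}-\frac1\Lambda\Big)+\frac{2h_1\eta}\Lambda\Big(\frac{4h_1}{h_2}+\frac{h_2}B+\frac4{h_2}S(v,v)\Big)+O(\delta).
\]
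For $\Lambda\ge\Lambda_c$ the right-hand side is at least $c\sqrt\delta$. Hence $A$ is positive definite when $a$ is close to $a^*$.
\end{proof}

\end{document}
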